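\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bM}{\mathbb M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ddb}{\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Odd weight VHS, Schur functions, Lyapunov exponents]{Lyapunov exponents of odd weight variations of Hodge structure, Schur functions, and Anosov representations}
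\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a variation of Hodge structure of odd weight over a hyperbolic curve, in which all second fundamental forms but the two outermost are isomorphisms. We prove that the sum of its positive Lyapunov exponents is the normalized degree of the middle step of the Hodge filtration. The weight and the ranks of the Hodge bundles are arbitrary. The formula was known in weight $3$ when the middle Hodge numbers equal $1$.

The main step is to show that a rescaled period map is a matrix Schur function. In weight $3$ this also gives sharp bounds on singular values, and the Anosov property for irreducible variations over compact curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a weight $1$ variation of Hodge structure (VHS) over a hyperbolic curve, the sum of the positive Lyapunov exponents is the normalized degree of the Hodge bundle \cite{Ko,Fo}. In higher weight the degree is only a lower bound, by Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ}. The bound is strict for the seven hypergeometric Calabi--Yau families with arithmetic monodromy \cite{YZ}.

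Filip \cite{Fi} proved equality for Hodge numbers $(1,1,1,1)$ when the middle second fundamental form is an isomorphism, a condition he named assumption A. This settled the seven thin families. He also showed that the monodromy is log-Anosov. Yu and Zhang \cite{YZ} have extended the equality to Hodge numbers $(a,1,1,a')$.

These results rest on a Morse-theoretic argument that needs the middle Hodge bundles to have rank one. We use a degree argument instead, and obtain the formula for all ranks and all odd weights.

\subsection*{Main results}
Let $X$ be a Riemann surface with a complete hyperbolic metric of finite area and curvature $-4$. Orbifolds are treated by passing to a finite cover. Let $\bV=\cE^n\oplus\dots\oplus\cE^0$ be a polarized complex VHS on $X$, of odd weight $n=2m+1\geq3$. Real variations are included by complexification. Denote the second fundamental forms by $\sigma_p\colon\cE^p\to\cE^{p-1}\otimes K_X$, and put
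\[
F=\cE^n\oplus\dots\oplus\cE^{m+1}.
\]

\begin{definition}[Assumption A in odd weight]
The variation satisfies \emph{assumption A} if $\sigma_2,\dots,\sigma_{n-1}$ are invertible, with inverses bounded for the Hodge and hyperbolic metrics.
\end{definition}

The Hodge numbers are then $(a,b,\dots,b,a')$, with $a=\rk\cE^n$ and $a'=\rk\cE^0$. Nothing is required of $\sigma_1$ and $\sigma_n$, and $a$ or $a'$ may vanish. Boundedness is automatic on a compact curve. At a cusp it holds when the $\sigma_p$ are isomorphisms of parabolic bundles (Remark~\ref{rmk:cusps}), which is the hypothesis of \cite{Fi,YZ}.

\begin{theoremintro}[Sum of Lyapunov exponents]\label{thm:formula}
If $\bV$ satisfies assumption A, then the Lyapunov exponents $\lambda_1\geq\lambda_2\geq\cdots$ of the geodesic flow on $\bV$ satisfy
\[
\lambda_1+\dots+\lambda_{a+mb}=\frac{2\deg F}{|\chi(X)|},
\]
where $\deg$ is the parabolic degree. If $b\geq1$, the monodromy representation is discrete and faithful.
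\end{theoremintro}

\noindent The case $m=b=1$ is the formula of Filip and Yu--Zhang. Example~\ref{eg:all} gives irreducible real variations satisfying assumption A for every $m$ and $b$, on every compact hyperbolic curve.

The source of the formula is an inequality between the Hodge decompositions at two points. For a flat vector $f$ on the universal cover $\widetilde X$, let $f_p(x)$ be its component in $\cE^p(x)$, and $|f_p(x)|$ the Hodge norm of that component.

\begin{theoremintro}[Two-point inequality]\label{thm:twopoint}
Suppose that $\bV$ satisfies assumption A. Let $x,z\in\widetilde X$ and $r=\tanh d(x,z)$. Then
\begin{equation}\label{eq:twopoint}
\sum_{p=0}^n(-1)^p\,r^{2p}\,|f_p(x)|^2\leq0\qquad\text{for all }f\in F(z).
\end{equation}
\end{theoremintro}

Let $\mu_1(x,z)\geq\mu_2(x,z)\geq\cdots$ be the logarithms of the singular values of parallel transport from $z$ to $x$, for the Hodge norms.

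\begin{theoremintro}[Singular values in weight $3$]\label{thm:singular}
Suppose that $\bV$ has weight $3$ and satisfies assumption A, with $b\geq1$. Write $d=d(x,z)$.
\begin{enumerate}
\item[(i)] For all $x,z$ we have $\mu_b\geq d$ and $\mu_{b+1}\leq d+C$, where $C$ is an absolute constant.
\item[(ii)] If $X$ is compact and the monodromy is irreducible, then $\mu_b-\mu_{b+1}\geq\ve d-C'$ for some $\ve,C'>0$. So the monodromy is $b$-Anosov.
\item[(iii)] If $\bV$ is real with Hodge numbers $(1,1,1,1)$, then $\mu_1-\mu_2\geq d$ for all $x,z$. In particular $\lambda_1-\lambda_2\geq1$.
\end{enumerate}
\end{theoremintro}

\noindent Part (iii) gives the best constants in Filip's log-Anosov inequality. The coefficient of $d$ is also optimal in both halves of (i), and irreducibility is needed in (ii); see Remark~\ref{rmk:sharp}. We do not prove an Anosov property in weight greater than $3$, nor a version of (ii) for curves with cusps.

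\subsection*{Further techniques and results}

\subsubsection*{Schur functions}
Identify $\widetilde X$ with the unit disc so that $x=0$, and let $Y$ act by $p$ on $\cE^p(0)$. Theorem~\ref{thm:twopoint} says that $z^YF(z)$ is the graph of a holomorphic family of contractions, that is, of a Schur function. Positivity of its Pick kernel then controls the growth of flat vectors.

\subsubsection*{Approximation}
If a variation on the disc looks like a split Fuchsian one near the boundary, then \eqref{eq:twopoint} follows from a winding number computation and the maximum principle. An equivariant variation usually does not look like this. We approximate it by variations that do, by solving Hitchin's equation on smaller discs.

\subsubsection*{Outline of the text}
Section~\ref{sec:disc} collects local facts. Section~\ref{sec:twopoint} proves Theorem~\ref{thm:twopoint}, and Section~\ref{sec:growth} deduces the other two theorems.

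\subsubsection*{Notes and references}
For $b=1$, the first inequality of Theorem~\ref{thm:singular}(i) and part (ii) are due to Bronstein, Davalo and Li \cite{BDL}, who treat minimal Slodowy slices in general. An earlier extension of Filip's Anosov theorem is \cite{Zh}. Our proof of (iii) is Filip's gradient argument with the constants tracked.

Computing exponents from the zeros of a determinant is the method of \cite{EKMZ,DD}. Exhaustion by Dirichlet problems follows Donaldson \cite{Do} and Li--Mochizuki \cite{LM}. Lemma~\ref{lem:schwarz} is a known form of the Schwarz lemma, compare \cite[\S4]{HLZ}. For Pick kernels, and for counting poles of functions contractive on the circle, see \cite{ADRS}.

\subsubsection*{Conventions}
The positive constants $C,\ve$ may change from line to line. We abbreviate $\partial_z,\partial_{\bar z}$ to $\partial,\bar\partial$.

\section{Hodge theory on the disc}\label{sec:disc}

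\paragraph{Outline} We recall the Schwarz lemma, describe a split model, and study the rescaled Hodge filtration near one point.

\subsection{Setup}
The unit disc $\bD$ carries the metric $\rho|dz|$ with $\rho=(1-|z|^2)^{-1}$. Thus $|z|=\tanh d(0,z)$ and $\ddb\log\rho=\rho^2$. On $\bD_\tau=\{|z|<\tau\}$ the corresponding density is $\rho_\tau=\tau/(\tau^2-|z|^2)$.

A VHS on $\bD$ consists of a vector space $V$, a hermitian form $H$, and $H$-orthogonal decompositions $V=\bigoplus\cE^p(z)$ with $(-1)^pH$ positive definite on $\cE^p(z)$. The spaces $F^p=\bigoplus_{q\geq p}\cE^q$ vary holomorphically, and $\partial F^p\subset F^{p-1}$. We call $p$ the level. Write $H(v)=H(v,v)$, let $\norm v_z$ be the Hodge norm at $z$, and put
\[
V^+(z)=\bigoplus_{p\text{ even}}\cE^p(z),\qquad V^-(z)=\bigoplus_{p\text{ odd}}\cE^p(z).
\]
For Hodge numbers $(a,b,\dots,b,a')$, both $F=F^{m+1}$ and $V^-$ have dimension $a+mb$.

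Write the Higgs field as $\sigma\,dz$, with $\sigma=\sum\sigma_p$. The Hodge metric $h$ on $\cE=\bigoplus\cE^p$ solves Hitchin's equation
\begin{equation}\label{eq:hitchin}
\Phi(h):=\bar\partial(h^{-1}\partial h)-[\sigma,\sigma^\dagger]=0.
\end{equation}
Conversely, each solution for which the $\cE^p$ are orthogonal defines a VHS.

We use the following consequences of the Cartan decomposition of $U(V,H)$. The $\mu_i(x,z)$ are symmetric about $0$ and in $x,z$. The form $H$ pairs the singular spaces for $\mu$ and $-\mu$, and distinct pairs are $H$-orthogonal. The eigenvalues of $\norm\cdot_x^2$ on $V^+(z)$ are the numbers $\cosh2\mu_i$ with $\mu_i>0$, together with some $1$'s.

\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
A VHS of any weight $n$ on $\bD$ satisfies $\norm{\sigma_p}^2\leq p(n+1-p)\rho^2$ and $\norm v_x\leq e^{n\,d(x,z)}\norm v_z$.
\end{lemma}

\begin{proof}
Let $M_p$ be the maximum of $\norm{\sigma_p}^2/\rho_\tau^2$ on $\bD_\tau$, and $M_0=M_{n+1}=0$. Suppose $M_p>0$. At a maximum point choose holomorphic sections $u$ of $\cE^p$ and $\ell$ of $(\cE^{p-1})^*$ that realize $\norm{\sigma_p}$ and have zero covariant derivative there. The logarithm of $|\ell(\sigma u)|^2/(|\ell|^2|u|^2\rho_\tau^2)$ has a local maximum. Computing its Laplacian from \eqref{eq:hitchin} gives
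\[
2M_p-M_{p-1}-M_{p+1}\leq2.
\]
This also holds if $M_p=0$. The sequence $p(n+1-p)$ gives equality, so $M_p\leq p(n+1-p)$. Let $\tau\to1$. Along a unit speed geodesic a flat vector then satisfies
\begin{equation}\label{eq:speed}
\frac{d}{dt}\norm v^2\leq4\sum_p\sqrt{p(n+1-p)}\,|v_p|\,|v_{p-1}|\leq2n\norm v^2.
\end{equation}
The last step holds because the symmetric tridiagonal matrix with off-diagonal entries $\sqrt{p(n+1-p)}$ has norm $n$.
\end{proof}

By the lemma, period maps are uniformly Lipschitz. The period domain is homogeneous, so any sequence of variations on $\bD$ with fixed Hodge numbers has a subsequence that converges smoothly on compact sets, modulo $U(V,H)$. We refer to this as \emph{compactness}. In particular, all covariant derivatives of the Higgs field are bounded in the hyperbolic metric.

\begin{remark}[On cusps]\label{rmk:cusps}
Suppose that $\sigma_p$ is an isomorphism of parabolic bundles at a cusp. Its residue is induced by the nilpotent operator of the limiting mixed Hodge structure, which is strict for both filtrations. So the residue identifies the graded pieces of the weight filtrations, with a shift by $2$. The Hodge norm estimates \cite{Sc,SS} then show that $\det\sigma_p$ is bounded below in the Hodge and hyperbolic metrics. With Lemma~\ref{lem:schwarz}, this bounds $\sigma_p^{-1}$.
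\end{remark}

\subsection{The split model}
Let $\bS^k$ be the $k$th symmetric power of the uniformizing weight $1$ variation. Its vectors are binary forms of degree $k$, and $F^j(z)$ consists of the multiples of $\ell_z^j$, for a linear form $\ell_z$ that determines $z\in\overline\bD$. Along a geodesic, the monomials in the linear forms of the two endpoints are orthogonal. Their norms are proportional to $e^{jt}$, for $j=k,k-2,\dots,-k$.

The \emph{split model} $\bM$ is the sum of $b$ copies of $\bS^{n-2}$, placed in levels $1,\dots,n-1$, and of constant Hodge structures of ranks $a$ and $a'$ in levels $n$ and $0$. Put $c_p^2=(p-1)(n-p)$. The model is characterized by
\begin{equation}\label{eq:model}
\sigma_1=\sigma_n=0,\qquad \sigma_p/(c_p\rho)\text{ is unitary for }2\leq p\leq n-1.
\end{equation}
Indeed, these conditions make $\sigma_p\,dz$ a multiple of a holomorphic isometry, hence parallel. By \eqref{eq:hitchin}, each $\cE^p$ then has the same central curvature as in $\bM$.

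\subsection{The rescaled filtration}
Let $Y$ act by $p$ on $\cE^p(0)$, and put $\widetilde F(z)=z^YF(z)$ for $z\neq0$.

\begin{lemma}[Value at the origin]\label{lem:origin}
The family $\widetilde F$ extends holomorphically to $0$, with value $e^{\sigma(0)}F(0)$. If $\sigma_2,\dots,\sigma_{n-1}$ are invertible at $0$, this value is transverse to $V^+(0)$. For $\bM$, the family is constant.
\end{lemma}

\begin{proof}
Let $f$ be a holomorphic section of $F^p$. Its $j$th derivative at $0$ lies in $F^{p-j}(0)$ and equals $\sigma^jf_p(0)$ modulo $F^{p-j+1}(0)$. So $z^{Y-p}f(z)$ is holomorphic, with value $e^{\sigma}f_p(0)$ at $0$. Apply this to a frame of $F$ adapted to the filtration.

For transversality, split $V$ into graded Jordan chains of $\sigma(0)$. Chains concentrated in level $0$ or $n$ are harmless. Every other chain covers the levels $1,\dots,n-1$. Identify it with a space of polynomials in $t$ of degree at most $n$, taken modulo constants if level $0$ is absent, so that $\sigma=d/dt$ and $t^p$ has level $p$. Then $e^\sigma F$ consists of multiples of $(t+1)^{m+1}$, and $V^+$ of even polynomials. An element of both is divisible by $(t^2-1)^{m+1}$, of degree $n+1$, so it is zero.

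Rotations act on each summand of $\bM$ by $e^{-i\theta Y}$ times a scalar. So $\widetilde F$ is holomorphic and rotation invariant, hence constant.
\end{proof}

Let $\delta(x,z)\colon\det F(z)\to\det(V/V^+(x))$ be the natural map. Put
\[
\kappa=\sum_{p>m}p\rk\cE^p-\sum_{p\text{ odd}}p\rk\cE^p,\qquad
\tilde\delta(x,z)=\Big(\frac{z-x}{1-\bar xz}\Big)^{-\kappa}\delta(x,z).
\]
In the frames used above, $\tilde\delta(0,z)$ is the determinant of $\widetilde F(z)\to V/V^+(0)$. So $\tilde\delta$ is holomorphic in $z$, including at $z=x$. By Cauchy's formula it depends continuously on $(x,z)$ and on the variation. It has no zeros on the diagonal if $\sigma_2,\dots,\sigma_{n-1}$ are invertible, and no zeros at all for $\bM$.

\section{The two-point inequality}\label{sec:twopoint}

\paragraph{Outline} We first prove \eqref{eq:twopoint} for variations asymptotic to $\bM$. We then approximate $\bV$ by such variations, up to a bounded change of metric. Recurrence removes that change.

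\subsection{Variations split at infinity}
Call a VHS on $\bD$ \emph{split at infinity} if $\sigma_2,\dots,\sigma_{n-1}$ are invertible everywhere and, as $|z|\to1$, the singular values of $\sigma_p/\rho$ tend to $c_p$ for $1\leq p\leq n$. Here $c_1=c_n=0$. By compactness and \eqref{eq:model}, such a variation is arbitrarily close to $\bM$ on balls of fixed radius near the boundary. The condition is invariant under automorphisms of $\bD$.

\begin{proposition}[Degree argument]\label{prop:degree}
A variation that is split at infinity satisfies \eqref{eq:twopoint}.
\end{proposition}

\begin{proof}
We may take $x=0$.

\emph{Step 1: growth.} For a unit speed geodesic $z_t$ and a flat vector $v\neq0$, put $\Delta_t(v)=\log\norm v_{z_{t+1}}-\log\norm v_{z_t}$. In $\bM$ we have $\norm v_{z_t}^2=\sum_{j\in\bZ}\alpha_je^{2jt}$ with $\alpha_j\geq0$. So $\Delta_t$ is either a constant integer or strictly increasing, and it tends to the largest $j$ with $\alpha_j\neq0$. This gives two properties of $\bM$.
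\begin{enumerate}
\item[(a)] If $\Delta_0(v)\geq\frac12$, then $\Delta_1(v)>\frac12$.
\item[(b)] For some integer $L$, every nonzero $f\in F(z_0)$ with $H(f)\geq0$ has $\Delta_L(f)>\frac12$.
\end{enumerate}
To see (b), note that $f\notin\cE^n$, so it has a nonzero component in some $\bS^{2m-1}$. That component is divisible by $\ell_{z_0}^m$. If it did not grow, it would also be divisible by the $m$th power of the linear form of an endpoint, which its degree forbids. Thus $\Delta_t(f)>\frac12$ for large $t$. Monotonicity and compactness of the set of such unit vectors give a uniform $L$.

Both properties are strict inequalities on compact sets. So they hold for our variation when $z_0$ lies outside some compact disc. Run a geodesic from $z$ towards $0$, apply (b) once and (a) repeatedly, and use Lemma~\ref{lem:schwarz} on the remaining bounded stretches. We get
\begin{equation}\label{eq:cone}
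\norm f_y\geq\ve\,e^{d(y,z)/2}\norm f_z\qquad\text{for }y\in[0,z],\ f\in F(z),\ H(f)\geq0,
\end{equation}
with $\ve$ independent of $z$.

\emph{Step 2: no zeros.} If $0\neq f\in F(z)\cap V^+(y)$, then $\norm f_y^2=H(f)\leq\norm f_z^2$. For $y\in[0,z]$, \eqref{eq:cone} then bounds $d(y,z)$ by a constant. At such distances $\tilde\delta(y,z)\neq0$ when $|z|$ is close to $1$, by comparison with $\bM$. So $\tilde\delta(tz,z)\neq0$ for all $t\in[0,1]$ and all $z$ on a circle close to the boundary.

Trivialize $\det F$ holomorphically and $\det(V/V^+)$ continuously over $\bD$. For $t=1$ the loop $z\mapsto\tilde\delta(tz,z)$ has winding number zero, because $\tilde\delta$ has no zeros on the diagonal. The same is then true for $t=0$. By the argument principle, $\tilde\delta(0,\cdot)$ has no zeros in $\bD$.

\emph{Step 3: maximum principle.} By Step 2, $\widetilde F(z)$ is the graph of a holomorphic family $\widetilde S(z)\colon V^-(0)\to V^+(0)$. For $z\neq0$, $F(z)$ is the graph of $S(z)=z^{-Y}\widetilde S(z)z^Y$. By \eqref{eq:cone}, every $f\in F(z)$ satisfies $H(f)\leq\ve^{-2}e^{-d(0,z)}\norm f_0^2$. So $\limsup\norm{S(z)}\leq1$ as $|z|\to1$, and the same holds for $\widetilde S$. Hence $\norm{\widetilde S}\leq1$ on $\bD$. This says that $H(z^Yf)\leq0$ for $f\in F(z)$, which is \eqref{eq:twopoint}.
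\end{proof}

\subsection{Approximation}
We use three standard facts about metrics on a Higgs bundle $(\cE,\sigma)$.

\begin{itemize}
\item On a closed disc, every metric given along the boundary extends uniquely to a solution of \eqref{eq:hitchin} (\cite[Theorem 2]{Do}, see \cite[Proposition 2.1]{LM}). If the $\cE^p$ are orthogonal on the boundary, they are orthogonal inside. This follows from uniqueness, applied to the automorphisms acting by $e^{ip\theta}$ on $\cE^p$.
\item A sequence of solutions that is locally bounded above and below has a subsequence converging smoothly on compact sets \cite[\S2]{LM}.
\item For two metrics $k,k'$ and $s=k^{-1}k'$, Simpson's inequality \cite[Lemma 3.1]{Si} reads
\begin{equation}\label{eq:simpson}
\ddb\log\tr s\geq-C\big(|\Phi(k)|_k+|\Phi(k')|_{k'}\big),
\end{equation}
with $C$ depending only on the rank. If both are solutions and $s,s^{-1}$ are bounded, the same lemma gives $\ddb\tr s\geq\ve(|\bar\partial s|^2+|[\sigma,s]|^2)$.
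\end{itemize}

\begin{proposition}[A comparable solution]\label{prop:approx}
Let $(\cE,\sigma,h)$ be a VHS on $\bD$ satisfying assumption A. Then $(\cE,\sigma)$ has a solution $h'$, with $C^{-1}h\leq h'\leq Ch$, that defines a VHS satisfying \eqref{eq:twopoint}.
\end{proposition}

\begin{proof}
Let $h^*$ be the metric that agrees with $h$ on $\cE^0,\cE^1,\cE^n$, keeps the $\cE^p$ orthogonal, and makes $\sigma_p/(c_p\rho)$ unitary for $2\leq p\leq n-1$. By assumption A and compactness, $h^{-1}h^*$, its inverse, and its covariant derivatives are bounded in the hyperbolic metric.

Fix $\tau\in(\frac12,1)$ and put $\phi=\rho_\tau/\rho\geq1$ on $\bD_\tau$. Let $\psi$ be a fixed cutoff function, equal to $1$ on $[1,2]$ and to $0$ on $[3,\infty)$. Let $w$ act by $n-2p$ on $\cE^p$ for $1\leq p\leq n-1$, and by $0$ on $\cE^0$ and $\cE^n$. Define
\[
k_\tau=\phi^{w}\big(\psi(\phi)\,h+(1-\psi(\phi))\,h^*\big).
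\]
The factor $\phi^w$ multiplies $\sigma_p^\dagger$ by $\phi^2$ for $2\leq p\leq n-1$, and by $\phi^{2-n}$ for $p=1,n$. It adds $w(\rho_\tau^2-\rho^2)$ to the first term of $\Phi$. We claim that, with $C$ independent of $\tau$,
\begin{equation}\label{eq:defect}
|\Phi(k_\tau)|\leq C\rho^2\min(\phi-1,1).
\end{equation}
Where $\phi\leq2$, this follows from $\Phi(h)=0$ and Lemma~\ref{lem:schwarz}. Where $2\leq\phi\leq3$, we have $|\partial\phi|\leq C\rho$ and $|\ddb\phi|\leq C\rho^2$, so every term is $O(\rho^2)$. Where $\phi\geq3$, the maps $\sigma_2,\dots,\sigma_{n-1}$ contribute exactly $w\rho_\tau^2$ to $[\sigma,\sigma^\dagger]$, because $c_{p+1}^2-c_p^2=n-2p$. This cancels the term $w\rho_\tau^2$ above, and what remains is $O(\rho^2)$.

The function $\tau/\phi=1-(1-\tau^2)/(1-|z|^2)$ serves as a barrier:
\begin{equation}\label{eq:barrier}
-\ddb(\tau/\phi)=(1+|z|^2)\rho^2(1-\tau/\phi)\geq\tfrac12\rho^2\min(\phi-1,1).
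\end{equation}
For $\tau'<\tau$, let $k'$ solve \eqref{eq:hitchin} on $\bD_{\tau'}$ with boundary value $k_\tau$. Put $s=k_\tau^{-1}k'$ and $N=\rk\cE$. By \eqref{eq:simpson}, \eqref{eq:defect} and \eqref{eq:barrier}, the functions $\log(N^{-1}\tr s^{\pm1})-C\tau/\phi$ are subharmonic for a suitable $C$. They are negative on the boundary, so
\begin{equation}\label{eq:c0}
\tr s+\tr s^{-1}\leq2Ne^{C/\phi}.
\end{equation}

Let $\tau'\to\tau$ along a subsequence. We obtain a solution $h_\tau$ on $\bD_\tau$ for which $s=k_\tau^{-1}h_\tau$ still satisfies \eqref{eq:c0}. At the boundary of $\bD_\tau$ we have $\phi\to\infty$, so $s$ tends to the identity. By the construction of $k_\tau$, the VHS defined by $h_\tau$ is therefore split at infinity, for the hyperbolic metric of $\bD_\tau$. It satisfies \eqref{eq:twopoint} by Proposition~\ref{prop:degree}.

Finally let $\tau\to1$. Then $k_\tau\to h$ on compact sets. By \eqref{eq:c0}, a subsequence of the $h_\tau$ converges smoothly to a solution $h'$ comparable to $h$. The flat connections and the hyperbolic distances converge, so \eqref{eq:twopoint} passes to the limit.
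\end{proof}

\subsection{Proof of Theorem~\ref{thm:twopoint}}
Identify $\widetilde X$ with $\bD$. Take $h'$ from Proposition~\ref{prop:approx}, and put $s=h^{-1}h'$ and $Q=\rho^{-2}(|\bar\partial s|^2+|[\sigma,s]|^2)$. The function $\tr s$ is bounded and $\ddb\tr s\geq\ve\rho^2Q$. So Green's formula gives
\[
\int_\bD(1-|z|)\,Q\,dA<\infty,
\]
where $dA$ is hyperbolic area. On the other hand, $\pi_1(X)$ is a lattice, so $\sum_\gamma(1-|\gamma0|)=\infty$. The translates of a fixed ball $B$ have bounded overlap, and $1-|z|$ is comparable to $1-|\gamma0|$ on $\gamma B$. It follows that $\inf_\gamma\int_{\gamma B}Q\,dA=0$. Choose $\gamma_j\in\pi_1(X)$ so that the integral of $Q$ over the ball of radius $j$ about $\gamma_j0$ tends to zero.

The triple $(\cE,\sigma,h)$ is equivariant. So the $\gamma_j^*h'$ are solutions on $(\cE,\sigma)$, uniformly comparable to $h$, and they satisfy \eqref{eq:twopoint}. A subsequence converges to a solution $h''$ with the same properties. By the choice of $\gamma_j$, the endomorphism $s''=h^{-1}h''$ is holomorphic and commutes with $\sigma$. Being self-adjoint, it is parallel. Its square root is then an isomorphism from the VHS of $h''$ to that of $h$. Hence $\bV$ satisfies \eqref{eq:twopoint}.\qed

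\section{Growth of flat vectors and Lyapunov exponents}\label{sec:growth}

\paragraph{Outline} The Pick kernel gives a lower bound for the growth of vectors of $F$. It supplies the transversality needed for Theorem~\ref{thm:formula}, and the gap in Theorem~\ref{thm:singular}.

\subsection{The Pick kernel}
Assume from now on that $\bV$ satisfies assumption A, and take $x=0$. By Theorem~\ref{thm:twopoint} and continuity, $H\leq0$ on $\widetilde F(z)$ for all $z\in\bD$. Since $\dim F=\dim V^-$, this space is the graph of a contraction $\widetilde S(z)$, holomorphic in $z$. In particular $\tilde\delta$ has no zeros. For $z\neq0$, $F(z)$ is the graph of $S(z)=z^{-Y}\widetilde S(z)z^Y$.

By Pick's theorem, the kernel $(1-\widetilde S(z')^*\widetilde S(z))/(1-z\bar z')$ is positive semidefinite. So finitely many vectors $f^j\in F(z_j)$, with $z_j\neq0$, satisfy
\[
\sum_{j,k}\frac{H(z_j^Yf^j,z_k^Yf^k)}{1-z_j\bar z_k}\leq0.
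\]
Put $g_i=\sum_jz_j^if^j$ for $i\geq0$. Expanding the denominator turns the left side into $\sum_p(-1)^p\sum_{i\geq p}|(g_i)_p(0)|^2$. Adding the missing terms gives
\begin{equation}\label{eq:pick}
\sum_{i\geq0}H(g_i)\leq\sum_{i<n}\norm{g_i}_0^2.
\end{equation}
This holds on the closure in $\ell^2(V)$ of the space of such sequences. Call the elements of that closure \emph{admissible}.

If $e\in\cE^n(z)$, Griffiths transversality shows that the flat vector $e$ vanishes to order $m+1$ at $z$ modulo $F$. So $F$ has a holomorphic section $f(\zeta)=e+O((\zeta-z)^{m+1})$. Differentiating the sequence $(\zeta^if(\zeta))_i$ a total of $m$ times at $z$ shows that $\big(\binom im z^{i-m}e\big)_i$ is admissible.

\begin{lemma}[Growth of vectors in $F$]\label{lem:growth}
Let $z_t$, $0\leq t\leq d$, be the geodesic from $z$ to $x$, with $d\geq1$, and let $f\in F(z)$.
\begin{enumerate}
\item[(i)] With constants depending only on $n$,
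\[
H(f)+\ve|f_n(z)|^2\leq Ce^{-2d}\norm f_x^2.
\]
\item[(ii)] Suppose that $\mu_1(y,y')\leq(n-\eta)d(y,y')+C$ for some $\eta>0$ and all $y,y'$. Then, with constants independent of $x,z,f$,
\[
H(f)+\ve\int_0^de^{-2t}|f_n(z_t)|^2\,dt\leq Ce^{-2d}\norm f_x^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) let $\nu$ be the Dirac mass at $0$ and $\eta=0$; the bound on $\mu_1$ is then Lemma~\ref{lem:schwarz}. In case (ii) let $\nu$ be Lebesgue measure on $[0,d]$. Take $x=0$ and $z_t=\tanh(d-t)$. Put
\[
\beta_t=1-z_t^2,\qquad e_t=f_n(z_t),\qquad \varphi(t)=e^{-t}\norm{e_t}_{z_t},\qquad J=\int\varphi^2\,d\nu.
\]
In both cases $\iint e^{-\eta|t-t'|}\varphi(t)\varphi(t')\,d\nu\,d\nu\leq CJ$. For $\alpha>0$, apply \eqref{eq:pick} to the admissible sequence
\[
g_i=\beta_0^{1/2}z_0^if-\alpha\int e^{-t}\beta_t^{n/2}\binom im z_t^{i-m}e_t\,d\nu(t).
\]

On the left side, the term quadratic in $f$ is $H(f)$. We have $H(f,e_t)=-\norm{e_t}_{z_t}^2$ and $1-z_0z_t\leq\beta_t$, so
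\[
\beta_0^{1/2}\beta_t^{n/2}\sum_i\binom im z_0^iz_t^{i-m}
=\frac{\beta_0^{1/2}\beta_t^{n/2}z_0^m}{(1-z_0z_t)^{m+1}}
\geq z_0^m\Big(\frac{\beta_0}{\beta_t}\Big)^{1/2}\geq z_0^me^{-t}.
\]
The term linear in $\alpha$ is therefore at least $2\alpha z_0^mJ$. For the term quadratic in $\alpha$, use
\[
(\beta_t\beta_{t'})^{n/2}\sum_i\binom im^2(z_tz_{t'})^{i-m}
\leq\frac{C(\beta_t\beta_{t'})^{n/2}}{(1-z_tz_{t'})^n}=\frac{C}{\cosh^n(t-t')}
\]
and $|H(e_t,e_{t'})|\leq Ce^{(n-\eta)|t-t'|}\norm{e_t}_{z_t}\norm{e_{t'}}_{z_{t'}}$. That term is at most $C\alpha^2J$ in absolute value.

For the right side, note that $\beta_t^{n/2}\norm{e_t}_0\leq Ce^{-\eta(d-t)}\norm{e_t}_{z_t}$ and $(d-t)+(d-t')\geq|t-t'|$. So it is at most $C\beta_0\norm f_0^2+C\alpha^2J$. Altogether
\[
H(f)+(2\alpha z_0^m-C\alpha^2)J\leq C\beta_0\norm f_0^2.
\]
Since $z_0\geq\tanh1$ and $\beta_0\leq4e^{-2d}$, a small fixed $\alpha$ gives the result.
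\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}
If $b\geq1$, apply Lemma~\ref{lem:growth}(i) to a nonzero $f\in\cE^{n-1}(z)$. It gives $\mu_1\geq d-C$, so the monodromy is discrete and faithful.

Put $\Theta=\rho^{-2}\tr(\sigma_{m+1}^\dagger\sigma_{m+1})$, and let $\overline\Theta$ be its mean over $X$. By the Chern--Weil formula for the parabolic degree \cite[\S\S2--3]{EKMZ}, $\overline\Theta=2\deg F/|\chi(X)|$. In view of the signature of $H$, the left side of the formula is the sum $\lambda^+$ of all positive exponents. We must show that $\lambda^+=\overline\Theta$.

\subsubsection*{Reductions}
By \cite[Proposition 1.13]{De}, $\bV$ is a direct sum of variations with irreducible monodromy. They inherit assumption A, and both sides are additive. So assume that the monodromy is irreducible.

Suppose first that $a=a'=0$. Lemma~\ref{lem:schwarz} in weight $n-2$ gives $\norm{\sigma_p}\leq c_p\rho$. Let $T_p$ be the mean of $\rho^{-2}\tr(\sigma_p^\dagger\sigma_p)$. The function $\log|\det(\sigma_p/\rho)|$ on $X$ has bounded gradient and Laplacian, so its Laplacian has mean zero. By \eqref{eq:hitchin} this means $2T_p-T_{p-1}-T_{p+1}=2b$ for $2\leq p\leq n-1$. Hence $T_p=bc_p^2$, and \eqref{eq:model} holds. The positive exponents are $1,3,\dots,2m-1$, each with multiplicity $b$. So $\lambda^+=bm^2=T_{m+1}=\overline\Theta$.

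Complex conjugation reverses the levels and exchanges $a$ with $a'$. It preserves assumption A, $\lambda^+$ and $\overline\Theta$. So we may assume that $a\neq0$. Then
\begin{equation}\label{eq:span}
\text{the spaces }\cE^n(z),\ z\in\bD,\text{ span }V,
\end{equation}
because their span is invariant under the monodromy.

\subsubsection*{Jensen's formula}
Measure $\delta(x,z)$ with the Hodge norm at $z$ on $F(z)$, and with the Hodge norm at $x$ on $V/V^+(x)$. For fixed $x$, $\tilde\delta(x,\cdot)$ is a holomorphic section of $(\det F)^{-1}$ without zeros. By \eqref{eq:hitchin}, the hyperbolic Laplacian of $\log|\tilde\delta(x,\cdot)|$ is $2\Theta$.

Let $\langle\,\cdot\,\rangle_R$ denote the average over geodesic segments $[x,z]$ of length $R$ in $X$, for the Liouville probability measure. A disc of radius $R$ has area $\pi\sinh^2R$ and circumference $\pi\sinh2R$. Green's formula and the invariance of Liouville measure give $\frac{d}{dR}\langle\log|\tilde\delta|\rangle_R=\overline\Theta\tanh R$. Hence
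\begin{equation}\label{eq:jensen}
\tfrac1R\langle\log|\delta|\rangle_R\longrightarrow\overline\Theta.
\end{equation}

Let $\theta(x,z)\leq1$ be the product of the sines of the principal angles between $F(z)$ and $V^+(x)$, for the Hodge metric at $z$. Then $|\delta|$ is $\theta$ times the ratio of the volume forms induced on $V^+(x)$ by the metrics at $z$ and $x$. Thus
\[
\log|\delta|=\log\theta+\tfrac12\sum_{\mu_i>0}\log\cosh2\mu_i=\log\theta+\sum_{\mu_i>0}\mu_i+O(1).
\]
By Oseledets' theorem, $\frac1R\langle\sum_{\mu_i>0}\mu_i\rangle_R\to\lambda^+$. For $R\geq1$ the maps $S$ are uniformly bounded, so Lemma~\ref{lem:schwarz} gives $|\delta|\geq e^{-CR}$ and $\theta\geq e^{-CR}$. By \eqref{eq:jensen} and bounded convergence, it remains to prove the following: for almost every geodesic ray, starting at $z$ say, $\theta(x,z)$ stays bounded below as $x$ tends to infinity along the ray.

\subsubsection*{Transversality}
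Let $A_t$ be parallel transport along the ray. For almost every ray, $(A_t^*A_t)^{1/2t}$ converges \cite{Ru}. Let $E$ be the sum of the eigenspaces of the limit with eigenvalue at most $1$. Vectors of $E$ grow subexponentially along the ray.

Suppose that $\theta(x_j,z)\to0$ for points $x_j$ tending to infinity on such a ray. We may assume that $V^+(x_j)$ converges to a subspace $P$. Then $P\cap F(z)\neq0$ and $H\geq0$ on $P$. A vector $v\in V^+(x_j)$ satisfies $\norm v_{x_j}^2=H(v)\leq\norm v_z^2$. So the convergence of $(A_t^*A_t)^{1/2t}$ gives $P\subset E$.

The holomorphic determinant of $F(y)\to V/V^+(x_j)$ can vanish only at $y=x_j$. Its limit vanishes at $y=z$. By Hurwitz's theorem, $F(y)\cap P\neq0$ for every $y$. So on some small disc there is a nonzero holomorphic section $f(y)$ of $F\cap P$.

Each vector $f(y)$ has $H\geq0$ and grows subexponentially along the ray. Lemma~\ref{lem:growth}(i), with endpoints $y$ and $x_j$, shows that its component in $\cE^n(y)$ is zero. For a holomorphic section $e$ of $F^n$, the function $H(f(y),e(y'))$ is holomorphic in $y$, antiholomorphic in $y'$, and zero on the diagonal. It therefore vanishes identically. By \eqref{eq:span} we get $f=0$, a contradiction.\qed

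\subsection{Proof of Theorem~\ref{thm:singular}}
Now $n=3$. Take $x=0$ and $r=|z|=\tanh d$.

\subsubsection*{Part (i)}
The block of $S(z)$ from level $p'$ to level $p$ is $z^{p'-p}$ times the corresponding block of $\widetilde S(z)$, and $p'-p\geq-1$. So $zS(z)$ is holomorphic, and $\norm{zS(z)}\leq1$ by the maximum principle. It follows that
\[
\norm f_x^2\geq\frac{1+r^2}{1-r^2}\,H(f)=\cosh(2d)\,H(f)\qquad\text{for }f\in F(z).
\]
Apply this to the $b$-dimensional subspace $\cE^2(z)$ of $V^+(z)$. The min-max principle gives $\mu_b\geq d$.

For the upper bound we may assume $d\geq1$, by Lemma~\ref{lem:schwarz}. The space $A=\{f\in F(z):f_2(x)=0\}$ has dimension at least $a$. For $f\in A$, \eqref{eq:twopoint} gives $|f_0(x)|^2\leq r^2(|f_1(x)|^2+|f_3(x)|^2)$. Hence
\[
\norm f_x^2\leq-\cosh(2d)H(f)\leq e^{2d}\norm f_z^2.
\]
Lemma~\ref{lem:growth}(i) now gives $|f_3(z)|^2\leq-CH(f)$. Since $\norm f_z^2=H(f)+2|f_3(z)|^2$, we get $H(f)\leq-\ve\norm f_z^2$ on $A$.

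Suppose $\mu_{b+1}>0$. This forces $a\geq1$. Let $E'$ be the span of all singular vectors but the first $b+1$. It is the $H$-orthogonal of an isotropic space of dimension $b+1$, so its negative definite subspaces have dimension at most $a-1$. The Hodge-orthogonal projection to $E'$ at $z$ moves each $f\in A$ by at most $e^{d-\mu_{b+1}}\norm f_z$. If $\mu_{b+1}-d$ exceeded a large absolute constant, the image of $A$ would be negative definite of dimension at least $a$. This is impossible.

\subsubsection*{Part (ii)}
If $a=a'=0$, the lift of $\bV$ is $\bM$ and $\mu_b-\mu_{b+1}=2d$. Otherwise we may assume $a\neq0$ after conjugation, so that \eqref{eq:span} holds. Let $M\leq3$ be the maximum of $\mu_1$ over segments of length $1$.

Suppose $M=3$. Then some flat $v$ gives equality in \eqref{eq:speed} along a segment. All four components $v_p$ are nonzero, and $\sigma$ and $\sigma^\dagger$ exchange their lines with the norms found in $\bS^3$. Moreover $v$ is an eigenvector of the self-adjoint part of the connection, so each $e^{-3t}v_p$ is parallel for the Chern connection. We obtain a linear map $\bS^3\to V$ that respects the Hodge decompositions along the segment. By the identity theorem, applied to the $F^p$ and to their orthogonals, it respects them everywhere. The images of all such maps span an invariant subspace, hence all of $V$. So the lift of $\bV$ is a sum of $b$ copies of $\bS^3$, and again $\mu_b-\mu_{b+1}=2d$.

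Suppose $M<3$. Then Lemma~\ref{lem:growth}(ii) applies with $\eta=3-M$. A nonzero flat vector cannot be orthogonal to $\cE^3$ along a segment, by the identity theorem and \eqref{eq:span}. Since $X$ is compact, on every unit segment we have
\[
\int_0^1|v_3(z_t)|^2\,dt\geq\ve\norm v_{z_0}^2.
\]
For $f\in\cE^2(z)$ put $u(t)=e^{-2t}\norm f_{z_t}^2$. This function changes by a bounded factor on unit intervals. So Lemma~\ref{lem:growth}(ii) gives $u(d)\geq\ve\int_0^du$ for all $d\geq1$. By Gr\"onwall's lemma, $u(d)\geq C^{-1}e^{\ve d}\norm f_z^2$. Thus $\mu_b\geq(1+\ve/2)d-C$, and part (i) gives the gap. A linear gap characterizes Anosov representations \cite{KLP,BPS}.

\subsubsection*{Part (iii)}
The value of $zS(z)$ at $0$ restricts to $\sigma_2^{-1}$ on $\cE^1$. It is a contraction, so $\norm{\sigma_2}\geq\rho$ everywhere.

Let $W$ be the primitive part of $\Lambda^2V$, with its five levels numbered $0,\dots,4$. The real vectors in levels $1$ and $3$ at $z$ form a positive plane. Take $w$ in that plane with $\norm w_z^2=2$. At every point,
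\[
2|w_1|^2-2|w_0|^2-|w_2|^2=2,\qquad\text{so}\qquad|w_1|^2\geq1+|w_0|^2.
\]
The section $w_0$ is holomorphic, with covariant derivative $-\sigma_2w_1\,dz$. Hence $\operatorname{arcsinh}|w_0|$ has gradient of norm at least $1$ away from its zeros. By Filip's index estimates \cite[\S2.2]{Fi}, $w_0$ has exactly one zero, which must be $z$. Descending the gradient from $x$ gives $|w_0(x)|\geq\sinh d$. So
\[
\norm w_x^2=4|w_1(x)|^2-2\geq2\cosh2d.
\]
The smaller eigenvalue of $\norm\cdot_x^2$ on the positive plane is $\cosh2(\mu_1-\mu_2)$. Therefore $\mu_1-\mu_2\geq d$.\qed

\subsection{Examples}

\begin{remark}[On sharpness]\label{rmk:sharp}
The sum $\bS^3\oplus\bS^1$, with $\bS^1$ in levels $1$ and $2$, satisfies assumption A with $b=2$. It has $\mu_2=\mu_3=d$. This proves the claims made after Theorem~\ref{thm:singular} about parts (i) and (ii).

Each hypergeometric example in \cite{Fi} has a cusp whose monodromy $T$ is a transvection. Along the powers $T^k$, both $d$ and $\mu_1-\mu_2$ equal $\log k+O(1)$. So the coefficient in (iii) cannot be improved for any of them.
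\end{remark}

\begin{example}[All weights and all middle ranks]\label{eg:all}
Let $X$ be compact of genus $g\geq2$, and fix $m,b\geq1$. Choose a square root of $K_X$, a line bundle $L$ of degree $1$, and the rank $b$ bundle $O$ of an irreducible representation in $\mathrm O(b)$ that stays irreducible over $\bC$. Then $O$ is stable of degree zero. Put
\[
\cE^n=L,\qquad\cE^p=O\otimes K_X^{p-n/2}\quad(1\leq p\leq n-1),\qquad\cE^0=L^{-1}.
\]
Let $\sigma_2,\dots,\sigma_{n-1}$ be identity maps. Let $\sigma_n$ be a nonzero section of $L^{-1}\otimes O\otimes K_X^{n/2}$, which exists by Riemann--Roch, and let $\sigma_1$ be its transpose.

An invariant graded subbundle determines subbundles $O_{n-1}\subset\dots\subset O_1\subset O$. Its inner levels have total degree
\[
\sum_p\deg O_p+(g-1)\sum_p(2p-n)\rk O_p\leq\sum_p\deg O_p.
\]
If it is nonzero, then either it contains $L^{-1}$ or $0\neq O_1\neq O$. Either case contributes at most $-1$ to the degree. If it is proper and contains $L$, then $0\neq O_{n-1}\neq O$, which offsets $\deg L$. So the Higgs bundle is stable.

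By \cite{Si} it comes from a VHS with irreducible monodromy, which is real because the Higgs bundle is symplectically self-dual. Its Hodge numbers are $(1,b,\dots,b,1)$, and Theorem~\ref{thm:formula} gives
\[
\lambda_1+\dots+\lambda_{mb+1}=bm^2+\frac1{g-1}.
\]
\end{example}

\end{document}
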